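\documentclass[a4paper,12pt]{amsproc}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\mt}{\mu^{\mathrm{tot}}}

\begin{document}

\title[Weighted blow-up and $\mu$-Zariski pairs]{Weighted blow-up and
$\mu$-Zariski pairs of weighted-L\^e-Yomdin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Eyral, Ishikawa and Oka, which produces
$\mu$-Zariski pairs of surface singularities from Zariski pairs of curves in a
weighted projective plane. The proof needs neither the Newton non-degeneracy of
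the singular points of the curves nor any condition on the weights.
\end{abstract}

\maketitle

\section{Introduction}

Consider two polynomial functions $g_0,g_1\colon(\CC^3,\0)\to(\CC,0)$, each with
an isolated critical point at the origin, and write $V(g_0)$ and $V(g_1)$ for
their zero sets. A conjecture of Yau \cite{Yau} predicted that the abstract
topology of such a surface germ and its monodromy zeta-function together
determine its embedded topology. Artal Bartolo \cite{A1} found counter-examples
among the superisolated singularities of Luengo \cite{Luengo}, by taking as
tangent cones a Zariski pair of plane curves with different Alexander
polynomials.

For a general Zariski pair of curves, one can ask for a weaker conclusion,
namely that no equisingular deformation leads from $g_0$ to $g_1$. Results of
this kind were obtained for L\^e-Yomdin singularities by Oka \cite{O2} and by
Eyral and Oka \cite{EO}. In \cite{EIO}, Eyral, Ishikawa and Oka treat
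\emph{weighted}-L\^e-Yomdin polynomials $g_j=f_j+h_j$, whose initial forms $f_0$
and $f_1$ define a Zariski pair of curves in a weighted projective plane
$\PP^2(P)$, $P={}^t(p_1,p_2,p_3)$. Their main theorem \cite[Theorem~6.11]{EIO}
says that $g_0$ and $g_1$ form a \emph{$\mu$-Zariski pair of surface
singularities}: the zeta-functions, the Teissier $\mu^*$-invariants and the
links agree, but there is no $\mu$-constant path from $g_0$ to $g_1$ within the
class of polynomials considered. It assumes that the singular points of the
curves are Newton non-degenerate and, when $p_1>p_2=p_3$, that the generic plane
sections of $f_0$ and $f_1$ have a prescribed Newton boundary.\footnote{Newton
non-degeneracy of the singular points is also assumed in the later paper
\cite{EIOT}, which deals with singularities that are not of L\^e-Yomdin type.}

In this paper, we give a simpler proof of this theorem, in which these two
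assumptions play no role (see Theorem~\ref{main}). It rests on three
observations.

First, after a single weighted blow-up, $g=f+h$ has only three local normal
forms (see Lemma~\ref{normal}). Both the zeta-function and the link can be read
from them (see Propositions \ref{zeta} and~\ref{link}). This replaces the theory
of almost non-degenerate functions \cite{O3,O2}, and the weighted version of
\cite[Theorem~25]{O2} which \cite{EIO} invokes for the links. Secondly, the face
functions of a generic plane section of $g$ are generic plane sections of face
functions of $f$. Their non-degeneracy thus comes from Sard's theorem, and there
is no need to list the possible Newton polygons as in \cite[\S 8]{EIO} (see
Proposition~\ref{section}). Thirdly, on a smooth toric model of $\PP^2(P)$, all
the curves in question are transverse to the boundary, so that Thom's isotopy
lemma applies directly (see Proposition~\ref{path}). This dispenses with the
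constructibility theorem, the Puiseux expansions and the equivariant vector
fields of \cite[\S\S 5, 7, 10]{EIO}.

Several of the ideas below are borrowed. The weighted blow-up was used as a
partial resolution of weighted-L\^e-Yomdin singularities by Artal Bartolo,
Cogolludo-Agust\'in and Mart\'in-Morales \cite{ACM}, who also point out that
their Zariski pairs of curves lead to surface singularities with the same
abstract topology and the same Alexander polynomial. Computing a zeta-function
on a partial resolution is the method of Gusein-Zade, Luengo and
Melle-Hern\'andez \cite{GLM}; for ambient spaces with quotient singularities,
see \cite{MM}. Formula \eqref{eq-zeta} is due to Siersma \cite{Siersma} when
$P={}^t(1,1,1)$, and formula \eqref{eq-mu} is that of \cite[Theorem~3.2]{ABLM}.
Lemma~\ref{count} is modelled on the computation of orbit invariants by Orlik
and Wagreich \cite{OW}. Finally, we keep from \cite{EO,EIO} the use of
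Kouchnirenko's theorem for the plane section, and the passage from a constant
total Milnor number to an equisingular family of curves. No result of \cite{EIO}
is used in the proofs.

\section{Setting and preliminary observations}

This section introduces the polynomials we work with, together with two
auxiliary spaces. Our notation is close to that of \cite{EIO}.

\subsection{The sets $\W'$ and $\W''$}

Let $P={}^t(p_1,p_2,p_3)$ be an integral vector with $p_1\geq p_2\geq p_3>0$ and
$\gcd(p_1,p_2,p_3)=1$. The plane $\PP^2(P)$ is the quotient of
$\CC^3\setminus\{\0\}$ by the $\CC^*$-action
$t\cdot(x,y,z)=(t^{p_1}x,t^{p_2}y,t^{p_3}z)$. For
$\emptyset\neq I\subseteq\{1,2,3\}$, let $\PP^{*I}$ be the set of points whose
non-zero coordinates are exactly those indexed by $I$. Over $\PP^{*I}$, the
isotropy group of the action is the group $G_e$ of $e$th roots of unity, where
$e=e_I:=\gcd\{p_i\,;\,i\in I\}$. We call $e$ the \emph{order} of the points of
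$\PP^{*I}$. The points of the torus $\PP^{2*}:=\PP^{*\{1,2,3\}}$ have order~$1$.

Fix a Newton non-degenerate\footnote{A polynomial is Newton non-degenerate on a
face of its Newton boundary if the corresponding face function has no critical
point with all coordinates non-zero. By Euler's identity, a critical point of a
face function is always a zero of it.} weighted homogeneous polynomial $f^\circ$
of $P$-degree $d$, with an isolated critical point at $\0$, whose Newton
boundary is a $2$-dimensional polygon $\Delta$. (The existence of $f^\circ$ is
the standing assumption made on $\Delta$ in \cite[\S 3.1]{EIO}.) Fix also
integers $m>0$ and $M\geq d+m$.

\begin{definition}
The set $\W'=\W'_{P,d}(\Delta)$ consists of the reduced weighted homogeneous
polynomials $f$ of $P$-degree $d$ which have Newton boundary $\Delta$ and are
Newton non-degenerate on its proper faces.

The set $\W''=\W''_{P,d,m}(\Delta)$ consists of the polynomials $g=f+h$ of
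$P$-degree at most $M$, with an isolated critical point at $\0$, such that
$f\in\W'$ and:
\begin{enumerate}
\item the exponents of $h$ lie in $\Gamma_+:=\Delta+\mathbb{R}^3_{\geq0}$;
\item the $P$-initial form $h_P$ of $h$ has $P$-degree $d+m$;
\item $h_P$ vanishes at no singular point of $V(f)$ other than $\0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{boundary}
Let $f\in\W'$.
\begin{enumerate}
\item None of $x,y,z$ divides $f$.
\item $f$ contains a monomial $x^\alpha$, $x^\alpha y$ or $x^\alpha z$, and
likewise after permuting the variables.
\item $f$ has no critical point in $\{xyz=0\}\setminus\{\0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ divided $f$, then we would have $f^\circ=xk$ with $k(\0)=0$, and
$f^\circ$ would be critical along $\{x=k=0\}$. This gives (1). Since $f^\circ$
is not critical along the $x$-axis, the minimum of $\nu_2+\nu_3$ for
$\nu\in\Delta$ is at most $1$. It is attained at a vertex, which gives (2).
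By~(2), one of $f$, $\partial f/\partial y$, $\partial f/\partial z$ restricts
to a non-zero monomial on the $x$-axis, so $\0$ is the only critical point on
this axis. By (1), $f(x,y,0)$ is the face function of a proper face of $\Delta$,
so there is no critical point with $z=0$ and $xy\neq0$. Permuting the variables,
we get (3).
\end{proof}

For $f\in\W'$, we write $C\subseteq\PP^2(P)$ for the curve $f=0$, and $\Sigma$
for the finite set of its singular points in $\PP^{2*}$. For $\rho\in\Sigma$, we
denote by $\phi_\rho$ a local equation of $C$, by $\mu_\rho$ its Milnor number,
and by $T_\rho$ the monodromy on the first cohomology group of its Milnor fibre.
We put $\mt(C):=\sum_{\rho\in\Sigma}\mu_\rho$. The objects attached to
$g_j=f_j+h_j$ are written $C_j$, $\Sigma_j$, and so on.

\subsection{A smooth toric model of $\PP^2(P)$}\label{sect-toric}

The plane $\PP^2(P)$ is a toric surface whose orbits are the sets $\PP^{*I}$,
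and $C\cap\PP^{2*}$ is defined by a Laurent polynomial whose Newton polygon is a
translate of $\Delta$. Choose a regular fan refining both the fan of $\PP^2(P)$
and the normal fan of $\Delta$. It defines a smooth compact toric surface $S$,
with boundary $D:=S\setminus\PP^{2*}$, and a morphism
$\tau\colon S\to\PP^2(P)$, each fibre of which is a point or a union of
components of $D$.

Let $\hat C$ be the closure of $C\cap\PP^{2*}$ in $S$. As $f$ varies in $\W'$,
the curve $\hat C$ moves in the linear system associated with $\Delta$. By
non-degeneracy on the proper faces, \emph{$\hat C$ avoids the double points of
$D$, is smooth along $D$ and meets $D$ transversely} (see \cite{Kh}).

\begin{lemma}\label{euler}
The number $\chi(\PP^{2*}\setminus C)+\mt(C)$ and the numbers
$\chi(\PP^{*I}\setminus C)$, $I\neq\{1,2,3\}$, do not depend on $f\in\W'$.
\end{lemma}

\begin{proof}
The canonical divisor of $S$ is $-D$, so the adjunction formula reads
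$\chi(\hat C)=-\hat C\cdot(\hat C-D)+\mt(C)$. Removing the $\hat C\cdot D$
points of $\hat C\cap D$ and using $\chi(\PP^{2*})=0$, we get
$\chi(\PP^{2*}\setminus C)+\mt(C)=\hat C^2$, which depends only on $\Delta$. If
$|I|=2$, then the cardinality of $C\cap\PP^{*I}$ is the lattice length of the
face of $\Delta$ in the corresponding coordinate plane. If $|I|=1$, then the
point $\PP^{*I}$ lies on $C$ exactly when $\Delta$ misses the corresponding
axis.
\end{proof}

\subsection{The weighted blow-up}

Let $Y$ be the quotient of $\CC\times(\CC^3\setminus\{\0\})$ by the action
$t\cdot(u,\xi)=(t^{-1}u,t\cdot\xi)$. The \emph{weighted blow-up} is the proper
map
\[
\pi\colon Y\to\CC^3,\qquad [u,\xi]\mapsto u\cdot\xi .
\]
It is an isomorphism over $\CC^3\setminus\{\0\}$, and $E:=\pi^{-1}(\0)=\{u=0\}$
is identified with $\PP^2(P)$. We say that a function has \emph{weight} $a$ for
$G_e$ if each $t\in G_e$ multiplies it by $t^a$.

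\begin{lemma}\label{normal}
Let $g=f+h\in\W''$, or let $g=f=f^\circ$. At a point $\rho\in E$ of order $e$,
we have $(Y,\rho)\simeq(\CC^3,\0)/G_e$, with coordinates $(u,v,w)$ such that
$E=\{u=0\}$, $u$ has weight $-1$, and:
\begin{enumerate}
\item[(a)] if $\rho\notin C$, then $e$ divides $d$ and $\pi^*g=u^d$;
\item[(b)] if $\rho\in C\setminus\Sigma$, then $\pi^*g=u^dv$, where $v$ has
weight $d$ and $w$ has weight $p_1+p_2+p_3-d$;
\item[(c)] if $\rho\in\Sigma$, then $e=1$ and
$\pi^*g=u^d(\phi_\rho(v,w)+u^m)$ up to a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a representative of $\rho$ in $\CC^3$ and freeze one of its non-zero
coordinates. The other two, once centred, are coordinates $(v,w)$ on a slice
transverse to the orbit, and $(Y,\rho)$ is the quotient of the $(u,v,w)$-space
by $G_e$. The weight of the frozen coordinate is divisible by $e$, so the
weights of $v$ and $w$ add up to $p_1+p_2+p_3$ modulo $e$. We have
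\[
\pi^*g=u^d\tilde g,\qquad \tilde g=f+u^m(h_P+u(\cdots)),
\]
where $f$ and $h_P$ are restricted to the slice, and $\tilde g$ has weight $d$.

In case (a), $\tilde g$ is a unit. Hence $e$ divides $d$, and we replace $u$ by
$u\tilde g^{1/d}$. In case (b), $df\neq0$ by Lemma~\ref{boundary}. As $f$
vanishes on the orbit, its restriction to the slice is a submersion, say with
$\partial f/\partial v\neq0$. Then $v$ has weight $d$, and we replace it by
$\tilde g$. In case (c), the restriction of $f$ is a local equation of $C$, and
$h_P+u(\cdots)$ is a unit. We multiply $u$ by an $m$th root of this unit.
\end{proof}

\section{$\mu$-Zariski pairs of surface singularities}

\subsection{Definitions}

We recall the two notions of pair used in \cite[\S 6]{EIO}. A homeomorphism
$(\PP^2(P),C_0)\to(\PP^2(P),C_1)$ is \emph{admissible} if it maps each
$\PP^{*I}$ onto itself.

\begin{definition}\label{def-curves}
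Two polynomials $f_0,f_1\in\W'$ form a \emph{Zariski pair of curves in
$\PP^2(P)$} if:
\begin{enumerate}
\item $C_0$ and $C_1$ have the \emph{same combinatorics}, that is, there is a
homeomorphism $\Phi\colon(N_0,C_0)\to(N_1,C_1)$, where $N_j$ is a regular
neighbourhood of $C_j$;
\item no homeomorphism $(\PP^2(P),C_0)\to(\PP^2(P),C_1)$ is admissible.
\end{enumerate}
\end{definition}

The \emph{zeta-function} of a function germ with Milnor fibre $F$ and monodromy
$T$ is $\prod_i\det(1-tT\mid H^i(F,\CC))^{(-1)^i}$.\footnote{This is the inverse
of the zeta-function used in \cite{EIO}.} For $g\in\W''$, we denote it by
$\zeta_g(t)$; its degree is $1+\mu(g)$. The invariant $\mu^*(g)$ consists of the
Milnor number $\mu(g)$, the Milnor number $\mu^{(2)}(g)$ of a generic plane
section, and the multiplicity of $g$ (see \cite{Teissier}).

\begin{definition}\label{def-surfaces}
Two polynomials $g_0,g_1\in\W''$ form a \emph{$\mu$-Zariski pair of surface
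singularities} if:
\begin{enumerate}
\item[(i)] $\zeta_{g_0}=\zeta_{g_1}$ and $\mu^*(g_0)=\mu^*(g_1)$;
\item[(ii)] the germs $(V(g_0),\0)$ and $(V(g_1),\0)$ are homeomorphic;
\item[(iii)] no $\mu$-constant continuous path in $\W''$ joins $g_0$ to $g_1$.
\end{enumerate}
\end{definition}

In \cite{EIO}, both definitions also ask that $C_0$ and $C_1$ have the same list
$\Xi$ of topological types of singular points in $\PP^{2*}$. This follows from
condition (1) (see Lemma~\ref{data}), so we omit $\Xi$ from the notation.

\subsection{Statements of the results}

Here is the main result.

\begin{theorem}\label{main}
Let $g_0=f_0+h_0$ and $g_1=f_1+h_1$ belong to $\W''_{P,d,m}(\Delta)$. If $f_0$
and $f_1$ form a Zariski pair of curves in $\PP^2(P)$, then $g_0$ and $g_1$ form
a $\mu$-Zariski pair of surface singularities.
\end{theorem}

Theorem 6.11 of \cite{EIO} is this statement under the two additional
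assumptions recalled in the introduction. We deduce Theorem~\ref{main} in
section~\ref{proof-main} from the next four propositions, which are proved in
sections \ref{proof-section}--\ref{proof-path}. The first two account for
condition (i).

\begin{proposition}\label{section}
The multiplicity of $g\in\W''$ and the number $\mu^{(2)}(g)$ depend only on
$\Delta$.
\end{proposition}

\begin{proposition}\label{zeta}
For every $g\in\W''$, we have
\begin{equation}\label{eq-zeta}
\zeta_g(t)=\zeta_{f^\circ}(t)\prod_{\rho\in\Sigma}
\frac{\det(1-t^{d+m}\,T_\rho^m)}{(1-t^d)^{\mu_\rho}},
\end{equation}
and hence, comparing degrees,
\begin{equation}\label{eq-mu}
\mu(g)=\mu(f^\circ)+m\,\mt(C).
\end{equation}
\end{proposition}

The last two account for conditions (ii) and (iii).

\begin{proposition}\label{link}
Let $g_0,g_1\in\W''$. If $C_0$ and $C_1$ have the same combinatorics, then
$(V(g_0),\0)$ and $(V(g_1),\0)$ have good resolutions with isomorphic weighted
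dual graphs.
\end{proposition}

\begin{proposition}\label{path}
If $g_0$ and $g_1$ lie in the same connected component of a $\mu$-constant
stratum of $\W''$, then there is an admissible homeomorphism
$(\PP^2(P),C_0)\to(\PP^2(P),C_1)$.
\end{proposition}

\section{Proof of Proposition \ref{section}}\label{proof-section}

The exponents of $h$ lie in $\Gamma_+\setminus\Delta$. Therefore, for any weight
vector $Q$ with positive entries, the $Q$-initial form of $g$ is a face function
$f_Q$ of $f$, of $Q$-degree $\min_\Delta Q$. For $Q={}^t(1,1,1)$, this proves the
assertion on the multiplicity. Note that $f_Q$ is reduced on $\CC^{*3}$, since
it is either $f$ itself or a non-degenerate face function.

Put $g^H(x,y):=g(x,y,ax+by)$, with $a,b$ generic. As neither $x$ nor $y$ divides
$g$, the polynomial $g^H$ is convenient. Given positive integral weights
$(q_1,q_2)$ on $(x,y)$, set $Q:={}^t(q_1,q_2,\min\{q_1,q_2\})$, and let
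$\lambda\in\{ax,\,by,\,ax+by\}$ be the initial form of $ax+by$. Then
\begin{equation}\label{eq-initial}
g^H=f_Q(x,y,\lambda)+\mbox{terms of higher $(q_1,q_2)$-degree}.
\end{equation}
We claim that \emph{$f_Q(x,y,\lambda)$ has no singular zero in $\CC^{*2}$}. Only
finitely many pairs $(f_Q,\lambda)$ occur, so we may treat them one at a time.

Suppose that $q_1<q_2$, the case $q_2<q_1$ being symmetric. Then $f_Q$ defines a
reduced curve in the quotient torus of $\CC^{*3}$ by the $\CC^*$-action of
weight $Q$, and $z/x$ is a function on this torus. By Sard's theorem, a generic
level $z/x=a$ avoids the singular points of the curve and meets it transversely.
This is the claim.

Suppose that $q_1=q_2$, so that $f_Q$ is the homogeneous part of $f$ of lowest
degree. By Lemma~\ref{boundary}, $f$ has an exponent $\nu$ with
$\nu_2+\nu_3\leq1$, and thus $p_1(\nu_1+\nu_2+\nu_3)<d+p_1$. Since every
monomial of $f$ has degree at least $d/p_1$, the exponent $\nu$ occurs in $f_Q$.
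In particular, $z^2$ does not divide $f_Q$, and so $f_Q=x^\alpha y^\beta k$ with
$k$ reduced. The generic line $z=ax+by$ of $\PP^2$ meets the curve $k=0$
transversely at smooth points, and the claim follows again.

By the claim, $f_Q(x,y,\lambda)$ is not identically zero, so by
\eqref{eq-initial} it is the initial form of $g^H$. Thus $g^H$ is Newton
non-degenerate, and its Newton polygon has the support function
$(q_1,q_2)\mapsto\min_\Delta Q$, which depends only on $\Delta$. By
Kouchnirenko's theorem \cite[\S 1.10, Th\'eor\`eme~I]{K}, the Milnor number of a
convenient non-degenerate germ is determined by its Newton polygon. This
completes the proof.

\section{Proof of Proposition \ref{zeta}}\label{proof-zeta}

We use A'Campo's formula \cite{AC} in the following form, which allows $Y$ to be
singular (see \cite{GLM} and \cite[Theorem~6.1.14]{Dimca}). If $E=\pi^{-1}(\0)$
is partitioned into finitely many constructible sets $E_k$, and if the germ of
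$\pi^*g$ has zeta-function $\zeta_k$ at every point of $E_k$, then
\begin{equation}\label{eq-acampo}
\zeta_g=\prod_k\zeta_k^{\chi(E_k)}.
\end{equation}
We go through the three cases of Lemma~\ref{normal}.

In case (a), the local Milnor fibre $\{u^d=\varepsilon\}/G_e$ has $d/e$
contractible components, which the monodromy permutes cyclically. The
zeta-function is $1-t^{d/e}$.

In case (b), the cohomology of $\{u^dv=\varepsilon\}$ is spanned by $1$ and
$du/u$. Both $G_e$ and the monodromy act trivially on it, so the zeta-function
is $1$.

In case (c), the ambient space is smooth and the unit does not affect the
zeta-function, which is given by the next lemma.

\begin{lemma}
Let $\phi(v,w)$ be a reduced germ, with monodromy $T$ on the first cohomology
group of its Milnor fibre, and let $n:=d+m$. Then the zeta-function of
$u^d(\phi(v,w)+u^m)$ is $\det(1-t^nT^m)$.
\end{lemma}

\begin{proof}
Let $B$ be a closed Milnor ball for $\phi$, and let
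$U:=B\cap\{|\phi|\leq\eta\}$ be a Milnor tube. We take the Milnor fibre $F$ of
$u^d(\phi+u^m)$ in the neighbourhood $\{|u|\leq r\}\times U$, at a level
$\varepsilon$ with $0<|\varepsilon|\ll r\ll\eta$.\footnote{These neighbourhoods
can be used instead of balls: they form a fundamental system, and the description
which follows shows that shrinking them induces isomorphisms on the cohomology
of $F$.} The map $(u,\phi)$ sends $F$ properly onto the annulus
\[
A:=\{(u,c)\,;\ |u|\leq r,\ |c|\leq\eta,\ u^d(c+u^m)=\varepsilon\}.
\]
Its fibre is contractible over each of the $n$ points where $c=0$. Over the
complement $A^*$ of these points, the fibres are the (connected) Milnor fibres
of $\phi$, and their first cohomology groups form a local system $\mathcal H$.
By the Leray spectral sequence, the required zeta-function is that of the
monodromy on $H^*(A,\CC)$, divided by that of the monodromy on
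$H_c^*(A^*,\mathcal H)$.

The rotation $(u,c)\mapsto(e^{i\theta}u,e^{im\theta}c)$ multiplies $\varepsilon$
by $e^{in\theta}$. So the monodromy of $A$ is the rotation with $\theta=2\pi/n$,
and it is lifted to $\mathcal H$ by parallel transport. It acts trivially on
$H^*(A,\CC)$, which therefore contributes $1$. It generates a free action of
$\mathbb Z/n$ on $A^*$, and its $n$th power acts on the stalks of $\mathcal H$
as $T^m$, because $c$ then makes $m$ turns. Decompose the quotient of $A^*$ by
this action into open cells. The $n$ cells above a $k$-cell are permuted
cyclically and contribute $\det(1-t^nT^m)^{(-1)^k}$. The quotient is an annulus
minus one point, of Euler characteristic $-1$. Hence $H^*_c(A^*,\mathcal H)$ has
zeta-function $\det(1-t^nT^m)^{-1}$, and the lemma follows.
\end{proof}

Formula \eqref{eq-acampo} now gives
\[
\zeta_g(t)=\prod_{\PP^{*I}\not\subseteq C}(1-t^{d/e_I})^{\chi(\PP^{*I}\setminus C)}
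\cdot\prod_{\rho\in\Sigma}\det(1-t^{d+m}\,T_\rho^m).
\]
The same formula holds for $f^\circ$, with $\Sigma=\emptyset$. Dividing one by
the other and using Lemma~\ref{euler}, we obtain \eqref{eq-zeta}.

\section{Proof of Proposition \ref{link}}\label{proof-link}

Put $\ell:=p_1p_2p_3$. For an irreducible component $X$ of $C$, let $f_X$ be the
corresponding factor of $f$, and let $d_X$ be its $P$-degree. The map
$\PP^2\to\PP^2(P)$ induced by $(x,y,z)\mapsto(x^{p_1},y^{p_2},z^{p_3})$ has
degree $\ell$ and is unramified over $\PP^{2*}$. As $X$ is not a coordinate line
(Lemma~\ref{boundary}), it pulls back to a reduced curve of degree $d_X$.
B\'ezout's theorem then gives
\begin{equation}\label{eq-bezout}
X^2=d_X^2/\ell\quad\mbox{in }\PP^2(P),\qquad \deg\mathcal O(\ell)|_X=d_X .
\end{equation}

The homeomorphism $\Phi$ of Definition~\ref{def-curves} need not respect the
coordinate lines. The next two lemmas show that it nevertheless provides all the
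data we need.

\begin{lemma}\label{data}
The homeomorphism $\Phi$ sends each component of $C_0$ to a component of $C_1$
of the same geometric genus and the same $P$-degree. It sends $\Sigma_0$ onto
$\Sigma_1$, and at each $\rho\in\Sigma_0$ the induced bijection of branches
extends to an isomorphism between the minimal embedded resolution graphs of
$(C_0,\rho)$ and $(C_1,\Phi(\rho))$.
\end{lemma}

\begin{proof}
Components and their genera can be read from the complement of any sufficiently
large finite subset of the curve, so they are preserved. Since $\PP^2(P)$ is a
rational homology manifold, $|X^2|$ is a topological invariant of a neighbourhood
of $X$. By \eqref{eq-bezout}, so is $d_X$.

At a point of $C\setminus\Sigma$, the pair $(\PP^2(P),C)$ is locally
$(\CC^2,\{v=0\})/G_e$. The curve is thus smooth, and the ambient cyclic quotient
is either smooth or not a topological manifold. Hence $\Sigma$ is the set of
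points of $C$ at which $\PP^2(P)$ is a topological manifold and $C$ is not
locally flat, and so $\Phi(\Sigma_0)=\Sigma_1$. The last assertion is the
classical equivalence between the embedded topological type of a plane curve
germ and its resolution graph (see \cite{Wall}).
\end{proof}

\begin{lemma}\label{count}
For $e>1$, the number of points of order $e$ on a component $X$ depends only on
$P$, $e$ and $d_X$.
\end{lemma}

\begin{proof}
These points lie on the coordinate lines, so they are finite in number. By
descending induction on $e$, it is enough to count the points whose order is a
multiple of $e$. They are the orbits in $(V(f_X)\cap L)\setminus\{\0\}$, where
$L$ is the coordinate subspace fixed by $G_e$. Note that $\dim L\leq2$.

If $e$ does not divide $d_X$, then $f_X$ vanishes on $L$ and the count does not
involve $f_X$. If $e$ divides $d_X$, then $f_X$ is $G_e$-invariant, so its
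partial derivatives in the coordinate directions not contained in $L$ vanish on
$L$. A critical point of $f_X|_L$ is then a critical point of $f_X$, and hence
of $f$. By Lemma~\ref{boundary}, $f_X|_L$ has no critical point outside $\0$.
The weighted homogeneous polynomials of degree $d_X$ on $L$ with this property
form a Zariski open, hence connected, subset of a vector space. By Ehresmann's
theorem, their zero sets all cut the unit sphere of $L$ in the same number of
circles, and this is the number of orbits.
\end{proof}

We now resolve $V(g)$ for $g\in\W''$. Its strict transform
$\tilde V\subseteq Y$ meets $E$ along $C$. By Lemma~\ref{normal}, at a point of
$C\setminus\Sigma$ of order $1$, the surface $\tilde V$ is smooth and $u$ is a
local coordinate on it. The finitely many other points $\rho$ of $C$ are of two
kinds. At each of them, we take an embedded resolution of the function $u^\ell$
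on $(\tilde V,\rho)$. Its graph, which we call the \emph{local graph} at $\rho$,
records genera, self-intersections and multiplicities, and has one arrow for
each branch of $(C,\rho)$.
\begin{enumerate}
\item[$\bullet$] If $\rho\notin\Sigma$ has order $e>1$, then $(\tilde V,\rho)$
is the quotient of the $(u,w)$-plane by $G_e$, acting with weights
$(-1,\,p_1+p_2+p_3-d)$. So the local graph can be chosen to depend only on $e$.
\item[$\bullet$] If $\rho\in\Sigma$, then $(\tilde V,\rho)$ is the suspension
$\phi_\rho(v,w)+u^m=0$. Jung's method gives an embedded resolution of the
function $u$ on it, whose graph is computed from $m$ and the embedded resolution
graph of $\phi_\rho$ alone, with one arrow above each arrow of the latter (see
\cite{Nemethi} or \cite[\S 3]{MN}).
\end{enumerate}
Together, these local resolutions give a good resolution $\hat V\to V(g)$. Its
dual graph consists of the local graphs and of one vertex for the normalization
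$\hat X$ of each component $X$ of $C$, every arrow being attached to the
component which contains the corresponding branch. By Lemmas \ref{data}
and~\ref{count}, the graphs obtained for $g_0$ and $g_1$ are isomorphic, with
all their decorations except possibly the numbers $\hat X^2$.

To compute these, note that $\ell E$ is a Cartier divisor on $Y$, with local
equation $u^\ell$, and that $\mathcal O_Y(-\ell E)|_E=\mathcal O(\ell)$. Its
pull-back to $\hat V$ is $\ell\sum_X\hat X+\sum_kn_kF_k$, where the $F_k$ are
the curves of the local graphs and the $n_k$ are their multiplicities.
Intersecting with $\hat X$ and using \eqref{eq-bezout}, we get
\[
\ell\,\hat X^2+\sum_kn_k\,F_k\cdot\hat X=-d_X .
\]
So $\hat X^2$ is determined by data which are the same for $g_0$ and $g_1$. This
completes the proof.

\section{Proof of Proposition \ref{path}}\label{proof-path}

We need two classical facts about a holomorphic family $\phi_s(v,w)$, where
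$\phi_0$ defines a reduced singular curve germ with Milnor number $\mu$. Let $B$
be a small ball around the singular point, and let $s\in\CC$ be small.
\begin{enumerate}
\item[(A)] The Milnor numbers of the singular points of $\{\phi_s=0\}\cap B$ add
up to at most $\mu$, and in case of equality there is exactly one such point
(Lazzeri \cite{Lazzeri}, L\^e \cite[Th\'eor\`eme~B]{Le}).
\item[(B)] If $\{\phi_s=0\}$ has a singular point $\rho(s)$ with Milnor number
$\mu$, depending holomorphically on $s$, then the smooth part of the surface
$\{\phi_s(v,w)=0\}$ satisfies the Whitney conditions along the graph of $\rho$.
Indeed, the multiplicity is constant by \cite{Le2}, and $\mu^*$-constant
families are Whitney regular by \cite[Chap.~II, Th\'eor\`eme~3.9]{Teissier}.
\end{enumerate}

Consider the vector space spanned by the monomials of $\Delta$ and by those of
$\Gamma_+$ with $P$-degree between $d+m$ and $M$. In it, $\W''$ is defined by
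open conditions. As the Milnor number is Zariski upper semi-continuous, each
$\mu$-constant stratum of $\W''$ is a complex analytic space. Two points of a
connected analytic space are always joined by a finite chain of holomorphic
discs.\footnote{This is clear for a manifold, and the general case follows by
resolution of singularities.} Since admissible homeomorphisms can be composed
and inverted, it suffices to treat a $\mu$-constant holomorphic family
$g_s\in\W''$ over a disc $\mathbb D$ centred at $0$, which we are free to shrink.

By \eqref{eq-mu}, $\mt(C_s)$ is constant. Since $S$ is compact and $\hat C_0$ is
smooth outside $\Sigma_0$ (see section~\ref{sect-toric}), the singular points of
$\hat C_s$ stay in small disjoint balls around the points $\rho\in\Sigma_0$. So
equality must hold in (A) for each of these balls. Each ball therefore contains
exactly one singular point $\rho(s)$, with Milnor number $\mu_\rho$. The points
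$(\rho(s),s)$ form an analytic set which projects properly and bijectively onto
$\mathbb D$, so $\rho(s)$ is holomorphic.

Let $\mathcal C\subseteq S\times\mathbb D$ be the union of the curves
$\hat C_s\times\{s\}$. Stratify $S\times\mathbb D$ by the graphs of the maps
$\rho(s)$ and, away from these graphs, by the sets
$(O\times\mathbb D)\cap\mathcal C$ and $(O\times\mathbb D)\setminus\mathcal C$,
where $O$ runs over the torus orbits of $S$. The Whitney conditions hold along
the graphs by (B). They hold elsewhere because, by section~\ref{sect-toric},
$\mathcal C\cup(D\times\mathbb D)$ is there a normal crossing divisor relative
to $\mathbb D$. The projection to $\mathbb D$ is proper, and it is a submersion
on each stratum. By Thom's first isotopy lemma \cite[\S 11]{Mather}, for every
$s$ there is a homeomorphism $(S,\hat C_0)\to(S,\hat C_s)$ which maps each torus
orbit onto itself.

This homeomorphism and its inverse respect the fibres of the quotient map
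$\tau\colon S\to\PP^2(P)$. Hence it descends to a homeomorphism
$(\PP^2(P),C_0)\to(\PP^2(P),C_s)$, which maps each $\PP^{*I}$ onto itself. This
completes the proof.

\section{Proof of Theorem \ref{main}}\label{proof-main}

By Lemma~\ref{data}, corresponding points of $\Sigma_0$ and $\Sigma_1$ have the
same embedded resolution graph, so their monodromies have the same
characteristic polynomial. Proposition~\ref{zeta} then gives
$\zeta_{g_0}=\zeta_{g_1}$ and $\mu(g_0)=\mu(g_1)$. Together with
Proposition~\ref{section}, this proves condition (i) of
Definition~\ref{def-surfaces}.

The link of a normal surface singularity is the plumbed manifold of the dual
graph of any good resolution (see \cite{Neumann}), and the germ is a cone over
its link. So condition (ii) follows from Proposition~\ref{link}.

Finally, a $\mu$-constant continuous path from $g_0$ to $g_1$ in $\W''$ would
yield, by Proposition~\ref{path}, an admissible homeomorphism
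$(\PP^2(P),C_0)\to(\PP^2(P),C_1)$. This is excluded by
Definition~\ref{def-curves}, and condition (iii) follows.

\end{document}
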